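# Pancake Collapse and Blowup Rates of Dipolar Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the 3D dipolar Gross-Pitaevskii equation that collapse to a point as an ever flatter pancake. For every $1<p<4/3$, the peak density grows as $(T-t)^{-p}$, the thickness shrinks as $(T-t)^{p/2}$, and the aspect ratio diverges. The construction covers all couplings that are attractive in some direction. It uses a harmonic trap with an arbitrarily small, smooth, time-dependent perturbation. In a static trap, we obtain exact solutions that obey the same law over any prescribed number of decades. We also prove that no collapse has $p<1$, so the numerically reported exponent $3/4$ cannot be asymptotic.

---

An attractive nonlinearity can focus a dispersive wave to infinite intensity in finite time. This process, wave collapse, is familiar from optics, plasmas and Bose-Einstein condensates (BECs) [1]. The best-known collapses have a single length scale. In a dipolar BEC the sign of the interaction depends on direction, and experiments show strongly anisotropic collapse patterns [2].

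The rate and shape of dipolar collapse are not well understood. Taylor and Ilan [3] simulated a "candlestick" condensate whose nucleus flattens into a pancake with aspect ratio above 7. They fitted its peak density to $(T-t)^{-3/4}$. Virial arguments prove that dipolar BECs can collapse [4–7], but they do not determine a rate or a profile. Gaussian and Thomas-Fermi models [8] give rates only within an assumed shape. In this Letter, we construct pancake singularities with exact exponents and an explicit profile. To our knowledge, they are the first singularities of the 3D dipolar equation whose rate and shape are rigorously known.

We use the Poisson form of the model in [3], in units $\hbar=2m=1$:

$$i\psi_t=-\Delta\psi+(V+W)\psi+(G|\psi|^2)\psi .\tag{1}$$

Here $G$ is the Fourier multiplier with symbol
$$G(\xi)=g_1-g_2+3g_2\frac{(d\cdot\xi)^2}{|\xi|^2},$$
and $d$ is the dipole axis. We assume the unstable regime, $g:=-\min G>0$. It includes the case $g_1=1$, $g_2=-1$ of [3].

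Write $r=(x,z)$ with $x\in\mathbb R^2$, where $z$ is a direction in which $G$ is minimal. Thus $z\parallel d$ if $g_2<0$, and $z\perp d$ if $g_2>0$. Then
$$G=-g+R,\qquad R(\xi)=q(\xi_\perp)/|\xi|^2,$$
where $q$ is a quadratic form in the planar frequency $\xi_\perp$. The trap $V$ is a static quadratic form, even in $z$ and possibly zero. The real potential $W(r,t)$ perturbs it.

We denote the planar gradient by $\nabla$ and the full gradient by $\partial$. We set $n_{\max}(t)=\sup_r|\psi|^2$ and $\tau=T-t$. The first result limits how slowly a condensate can collapse.

**Theorem 1.** *Let $W$ and its first two spatial derivatives be bounded, for example $W=0$. Let $\psi$ be a Schwartz solution on $[0,T)$ with unbounded $n_{\max}$. Then*
$$\int_0^t n_{\max}\,dt'\ge c\log\frac1\tau-C,\qquad c=c(g_1,g_2)>0 .$$
*In particular, $\limsup_{t\to T}\tau\,n_{\max}\ge c$.*

The fit in [3] can therefore describe only a transient. Our main result shows that pancake collapse does occur, and that it is *faster* than the isotropic self-similar rate $\tau^{-1}$.

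For $1<p<4/3$, Lemma 1 below provides a smooth, positive, strictly decreasing radial function $M(y)$ on $\mathbb R^2$ with $M(0)=1$ and $M(\infty)=0$. Define
$$\mathrm{Err}(t)=\sup_{y,\zeta}\Big|\tfrac g2\,\tau^{p}\,\big|\psi(\tau^{1-p/2}y,\tau^{p/2}\zeta,t)\big|^2-M(y)^2\operatorname{sech}^2\!\big(M(y)\zeta\big)\Big| .$$

**Theorem 2.** *Let $1<p<4/3$, $J\in\mathbb N$ and $\varepsilon>0$. There are $T>0$, a potential $W$, and a Schwartz solution $\psi$ of (1) on $[0,T)$ with the following properties.*

1. *$W$ is smooth for $t<T$, belongs to $C([0,T];H^j)$ for every $j$, and satisfies $\sup_t\|W\|_{H^J}\le\varepsilon$.*
2. *$\mathrm{Err}(t)\le C\tau^{3(p-1)/4}$ and $\|\partial\psi\|_{L^2}^2\asymp\tau^{2-5p/2}$ as $t\to T$.*
3. *$\psi$ stays bounded outside every neighborhood of $r=0$.*

Consequently, the peak density and the full widths at half-maximum obey
$$n_{\max}\sim\tfrac2g\,\tau^{-p},\qquad L_z\sim c_1\tau^{p/2},\qquad L_\perp\sim c_2\tau^{1-p/2}.\tag{2}$$
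The aspect ratio diverges as $\tau^{1-p}$. The nucleus holds of order $\tau^{2-3p/2}$ atoms, so mass conservation forbids (2) for $p>4/3$. For $p\le1$ the law (2) does not flatten. Hence Theorem 2 realizes every pancake law of the form (2), except the endpoint $p=4/3$.

For the static trap we prove the following.

**Theorem 3.** *Let $W=0$ and $2g_1+g_2\ne0$, as in [3]. Let $1<p<4/3$, $K>1$ and $\varepsilon>0$. There are an arbitrarily small $\tau_0$ and a Schwartz solution of (1) such that, after a change of units $\psi\mapsto\lambda\psi(\lambda r,\lambda^2t)$,*
$$\mathrm{Err}(t)\le\varepsilon\quad\text{for}\quad\tau_0/K\le\tau\le\tau_0 .$$

The solutions in Theorem 3 contain faint, fast beams of large total energy, and we do not claim that they blow up at $T$. We have not proved that (2) can hold all the way to $T$ with $W=0$. The pancake is a soliton sheet, and such sheets are transversely unstable [9]. The role of $W$ is to hold the solution on this unstable path.

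*Proof of Theorem 1.* This is an argument of Beale-Kato-Majda type [10]. Let
$$Y=\sum_{|a|+|\beta|\le2}\|r^a\partial^\beta\psi\|_2^2,\qquad \Phi=G|\psi|^2 .$$
Real potentials contribute to $Y'$ only through commutators, so we never need $\|\Phi\|_\infty$. The commutators with $-\Delta+V+W$ contribute $O(Y)$.

The operator $G$ is bounded on $L^2$ and $L^4$. Also
$$\|\partial\psi\|_4^2\lesssim\|\psi\|_\infty\|\partial^2\psi\|_2,\qquad \|r\psi\|_4^2\le\|\psi\|_\infty\||r|^2\psi\|_2 .$$
Hence $\psi\,\partial\Phi$, $r\psi\,\partial\Phi$, $\partial\psi\,\partial\Phi$ and $\psi\,\partial^2\Phi$ all have $L^2$ norm $O(n_{\max}Y^{1/2})$. Thus $Y'\le(C+C_1n_{\max})Y$, with $C_1=C_1(g_1,g_2)$.

Put $\mathcal I=\int_0^tn_{\max}$. Sobolev embedding gives $\mathcal I'=n_{\max}\le Ce^{C_1\mathcal I}$. Since $n_{\max}$ is unbounded, $\mathcal I(T)=\infty$. Integrating from $t$ to $T$ gives $e^{-C_1\mathcal I(t)}\le C\tau$. ∎

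We turn to Theorem 2. Rescale $\psi$ so that $g=2$. Reverse time by complex conjugation, so that the singularity lies at $t=0$. Set
$$\alpha=1-p/2\in(\tfrac13,\tfrac12),\qquad \gamma=1-2\alpha=p-1,\qquad \kappa=\gamma/4 .$$
To leading order the solution is a sheet $e^{i\theta_0}mQ(mz)$, where $Q=\operatorname{sech}$. The functions $m(x,t)$ and $\theta_0(x,t)$ solve
$$\partial_t\theta_0+|\nabla\theta_0|^2=m^2,\qquad m_t+2\nabla\cdot(m\nabla\theta_0)=0.\tag{3}$$
These equations describe a gas with negative pressure, a classical model for soliton sheets [11]. Self-similar solutions of such systems appear in [12] and were constructed in [13]. We include a proof of the precise properties that we need.

**Lemma 1.** *System (3) has a radial solution that is smooth on $\{t\ge0\}\setminus\{(0,0)\}$, with $m>0$ there. Under $(x,t)\mapsto(\lambda^\alpha x,\lambda t)$, the functions $m$ and $\theta_0$ are homogeneous of degrees $\alpha-1$ and $-\gamma$. Moreover $m=t^{\alpha-1}M(x/t^\alpha)$, with $M$ strictly decreasing and $M(0)=1$.*

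*Proof.* Put $2\nabla\theta_0=(x/t)A(s)$ and $2m=(|x|/t)C(s)$, where $s=\log(|x|/t^\alpha)$. The gradient of the first equation in (3), together with the second, becomes
$$A'=\frac{(A-\alpha)A(1-A)+C^2(1-\alpha-2A)}{(A-\alpha)^2+C^2},$$
$$\frac{C'}{C}=-\frac{(\alpha-A)(1-3A)+A(1-A)+C^2}{(A-\alpha)^2+C^2}.$$
Let $A_0=(1-\alpha)/2$, so that $A_0<1/3<\alpha$. In the variables $(A,C^{-2})$, the point $(A_0,0)$ is a saddle with eigenvalues $\pm2$. Its unstable manifold is an analytic function of $e^{2s}$ and enters the region $A<A_0$, $C^{-2}>0$. This gives a profile that is smooth at $x=0$. A shift in $s$ makes $M(0)=1$.

The strip $0<A<A_0$ is forward invariant, since $A'>0$ at $A=0$ and $A'<0$ at $A=A_0$. In the strip $C'/C\le-c<0$. Hence $C\to0$, and then $A\to0$. Furthermore,
$$(\log M)'=1+\frac{C'}C=-\frac{(\alpha-A)(1-\alpha-2A)+A(1-A)}{(A-\alpha)^2+C^2}<0 .$$

The linearization at $(0,0)$ is $-\alpha^{-1}\mathrm{Id}$, which is nonresonant. By Poincaré's linearization theorem, $A$ and $C$ are analytic functions of $e^{-s/\alpha}=t/|x|^{1/\alpha}$ that vanish at zero. The equation for $C'/C$ shows that the linear term of $C$ is positive. So $m$ and $v=(x/t)A$ are smooth up to $t=0$ for $x\neq0$, and $m>0$ there.

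Finally, the form $(m^2-|v|^2/4)\,dt+\frac12v\cdot dx$ is closed and homogeneous of degree $-\gamma\ne0$. It therefore has a homogeneous primitive $\theta_0$. ∎

To measure the corrections to this sheet, define
$$\varrho=m^{-1/(1-\alpha)}\asymp t+|x|^{1/\alpha},\qquad \ell=\varrho^\alpha,\qquad Z=mz .$$
Then $m^{-2}=\varrho^{1+\gamma}$ and $|z|/\ell=\varrho^\gamma|Z|$.

Let $S^\nu$ be the space of smooth functions $f(x,t,Z)$ on $\{t>0,\ \varrho<1\}$, even in $Z$, such that
$$|(t\partial_t)^a(\ell\nabla)^\beta\partial_Z^cf|\lesssim\varrho^\nu\langle Z\rangle^{-N}\quad\text{for all }a,\beta,c,N.$$
For functions of $(x,t)$ alone, the conditions in $Z$ are omitted. We call $\nu$ the order, and we set
$$S_1^\nu=\{f\in S^\nu:m^{-2}f_t\in S^\nu\},\qquad S_*^\nu=\{f\in S^\nu:f_t\in S^{\nu-1}\}\subset S_1^\nu .$$
Orders add under multiplication. The operator $\nabla$ lowers the order by $\alpha$, and $\nabla\theta_0\cdot\nabla$ lowers it by $1$.

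For potentials, let $\mathcal U^\nu$ be the space of real functions on $\{t>0,\ \varrho<1,\ |z|<\ell\}$, even in $z$, such that
$$|(t\partial_t)^a(\ell\nabla)^\beta(m^{-1}\partial_z)^cU|\lesssim\varrho^\nu .$$
Here the derivatives are taken at fixed $z$. Multiplication by $U\in\mathcal U^\nu$ raises by $\nu$ the order of functions supported in
$$\mathcal K=\{\varrho\le\tfrac12,\ |z|\le\tfrac12\ell\}.$$

Fix a smooth cutoff $\chi$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. Multiplying $f\in S^\nu$ by $\chi(\varrho/\delta)\chi(|z|/\ell)$ changes it only by an element of $S^\infty=\bigcap_\nu S^\nu$. As $\delta\to0$, the product tends to zero in every class of lower order. The same holds in $S_1^\nu$.

We repeatedly use *Borel summation*. This means that the $n$th term of a series is cut off so finely that its first $n$ seminorms, in a slightly weaker class, are below $2^{-n}$.

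The next lemma shows that the dipolar field of a thin sheet is smaller than the contact term by a factor $\varrho^\gamma$, apart from a polynomial. Let $\mathcal P$ denote the real polynomials in $r$, even in $z$, whose coefficients and all their $t\partial_t$-derivatives are bounded.

**Lemma 2.** *Let $\nu\ge0$, with $(\nu-1)/\alpha$ not a nonnegative integer. Let $h\in S^\nu$ be real and supported in $\mathcal K$. Then there is $P\in\mathcal P$, of degree less than $(\nu-1)/\alpha$, such that*
$$R(m^2h)-P\in\mathcal U^{\nu-1}.$$
*Both terms depend linearly and continuously on $h$, and $P=0$ if $\nu<1$.*

*Proof.* Use a dyadic partition of unity to split $m^2h=\sum_jh_j$, with $\varrho\asymp\varrho_j=2^{-j}$ on the support of $h_j$. Let $\ell_j=\varrho_j^\alpha$ and $m_j=\varrho_j^{\alpha-1}$. All bounds below also hold for $t\partial_t$-derivatives.

In the variables $r'=r/\ell_j$ we have $h_j=m_j^2\varrho_j^\nu H_j(x',z'/\varrho_j^\gamma)$, with $H_j$ bounded in the Schwartz space. The Fourier transform of $H_j(x',z'/\varrho_j^\gamma)$ carries a factor $\varrho_j^\gamma$. Also $\int|R(\xi)|\,d\xi_z\lesssim|\xi_\perp|$. Fourier inversion therefore gives, everywhere,
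$$|(\ell_j\nabla)^\beta(m_j^{-1}\partial_z)^cRh_j|\lesssim m_j^2\varrho_j^{\nu+\gamma}=\varrho_j^{\nu-1}.\tag{4}$$
Away from the origin, the kernel of $R$ is smooth and homogeneous of degree $-3$. Since $\|h_j\|_{L^1}\lesssim\varrho_j^{\nu-1}\ell_j^3$, off the support of $h_j$ we have
$$|\partial^\beta Rh_j|\lesssim\varrho_j^{\nu-1}\ell_j^3\,\operatorname{dist}(r,\operatorname{supp}h_j)^{-3-|\beta|}.\tag{5}$$

Fix a large constant $B$. For $t\le2\varrho_j/B$, the support of $h_j$ lies in $|x|\asymp\ell_j$. Let $P_j$ be $\chi(Bt/4\varrho_j)$ times the Taylor polynomial of $Rh_j$ at $r=0$, keeping the monomials $r^\beta$ with $\alpha|\beta|<\nu-1$. By (5), their coefficients are $O(\varrho_j^{\nu-1-\alpha|\beta|})$. So $P=\sum_jP_j$ converges in $\mathcal P$.

Now consider a point with scale $\varrho$ and $|z|<\ell$.

- The pieces with $\varrho/B\le\varrho_j\le B\varrho$ are controlled by (4).
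- A piece with $\varrho_j<\varrho/B$ either vanishes at this time or lies at distance $\gtrsim\ell$. By (5), these pieces contribute $\sum\varrho_j^{\nu-1+3\alpha}\ell^{-3}\lesssim\varrho^{\nu-1}$, because $\alpha>1/3$.
- The polynomials $P_j$ with $\varrho_j\le B\varrho$ also sum to $O(\varrho^{\nu-1})$.
- For $\varrho_j>B\varrho$, Taylor's theorem bounds $Rh_j-P_j$ by $\varrho_j^{\nu-1}(\ell/\ell_j)^{n}$. Here $n$ is the least nonnegative integer with $\alpha n>\nu-1$. These terms sum to $O(\varrho^{\nu-1})$.

The same estimates hold after applying $\ell\nabla$ or $m^{-1}\partial_z$. ∎

Estimates (4) and (5) also bound each derivative $(t\partial_t)^a\partial^\beta R(m^2h)$ by $C(1+\varrho^{-C})$, for all $z$.

Next we solve the linearization of (3), which is elliptic in space-time. Put $D=\partial_t+2\nabla\theta_0\cdot\nabla$.

**Lemma 3.** *Given real functions $a(x,t)\in S^\nu$ and $\mu(x,t)\in S^{\nu+\gamma}$, there are real $\eta\in S_*^{\nu-\kappa}$ and $\phi\in S_*^{\nu-\gamma-\kappa}$ such that, for $\varrho\le\frac14$,*
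$$m^{-2}D\phi=2\eta+a,\qquad m^{-2}\big[D\eta+2m^{-1}\nabla\cdot(m\nabla\phi)\big]=-\mu .\tag{6}$$

*Proof.* Multiply the data by $\chi(\varrho)$ and extend them by zero. We first make them flat at $t=0$. Let $\omega=t/\varrho$, and work in the region $t\le|x|^{1/\alpha}$, where $\varrho\asymp|x|^{1/\alpha}$.

Suppose that $(a,\mu)\in\omega^j(S^\nu\times S^{\nu+\gamma})$. Set
$$\phi_j=\int_0^tm^2a\,dt',\qquad \eta_j=-\int_0^tm^2\mu\,dt' .$$
These lie in $\omega^{j+1}S^{\nu-\gamma}$ and $\omega^{j+1}S^\nu$. They solve (6) up to new data in $\omega^{j+1}(S^\nu\times S^{\nu+\gamma})$. Iterate, and take the Borel sum with cutoffs $\chi(\omega/\delta_j)$. The sum lies in $S_*^{\nu-\gamma}\times S_*^\nu$. The remaining data vanish to infinite order in $\omega$, so they satisfy their bounds with $\varrho\partial_t$ in place of $t\partial_t$. They also vanish for large $\varrho$.

For these remaining data, eliminating $\eta$ gives
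$$D(m^{-2}D\phi)+4m^{-1}\nabla\cdot(m\nabla\phi)=Da-2m^2\mu .\tag{7}$$
The dilations identify $\{t\ge0\}\setminus\{(0,0)\}$ with a cylinder $\mathbb R_s\times\Sigma$. Here $s=\log\varrho$, and $\Sigma=\{\varrho=1,\ t\ge0\}$ is diffeomorphic to a closed disk. After multiplication by $\ell^2$, the operator in (7) is elliptic. By Lemma 1, its coefficients are real, smooth up to the boundary, and independent of $s$.

For such an operator, the Dirichlet problem is uniquely solvable from $e^{\lambda s}H^j$ to $e^{\lambda s}H^{j+2}$, for all $j\ge0$ and all real $\lambda$ outside a discrete set [14]. The right side of (7), multiplied by $\ell^2$, lies in $e^{\lambda s}H^j$ for all $j$ and all $\lambda<\nu-\gamma$. Choose an admissible $\lambda\in(\nu-\gamma-\kappa,\nu-\gamma)$. Sobolev embedding gives $\phi\in S_*^{\nu-\gamma-\kappa}$. Finally, set $\eta=\frac12(m^{-2}D\phi-a)$. ∎

We also need to correct the shape of the sheet in $Z$. Let
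$$L_+=-\partial_Z^2+1-6Q^2,\qquad L_-=-\partial_Z^2+1-2Q^2,\qquad \Lambda=1+Z\partial_Z .$$
Then $L_-Q=0$, $L_+\Lambda Q=-2Q$, $\langle Q,Q\rangle=2$ and $\langle Q,\Lambda Q\rangle=1$.

Let $X$ be the space of pairs $u=(u_1,u_2)$ of real, even Schwartz functions with $\langle u_1,Q\rangle=\langle u_2,\Lambda Q\rangle=0$. The operator $L_+$ has no even kernel, and $\ker L_-$ is spanned by $Q$. So
$$\mathcal Lu=(L_-u_2,-L_+u_1)$$
is an automorphism of $X$.

The group $e^{\sigma\mathcal L}$ conserves $\langle L_+u_1,u_1\rangle+\langle L_-u_2,u_2\rangle$, which is equivalent to $\|u\|_{H^1}^2$ on $X$ [15]. Commuting with powers of $\mathcal L$ bounds all Sobolev norms uniformly in $\sigma$. The source terms $Q^2u$ are then bounded in the Schwartz space. Duhamel's formula for the free equation shows that each Schwartz seminorm of $e^{\sigma\mathcal L}u$ grows at most polynomially.

**Lemma 4.** *If $f\in S^\nu$ takes values in $X$, there is $u\in S_1^\nu$, with values in $X$, such that $m^{-2}u_t-\mathcal Lu-f\in S^{\nu+\gamma}$.*

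*Proof.* We may multiply $f$ by $\chi(\varrho)$. Using $\chi(t/|x|^{1/\alpha})$, split it into a part supported where $t\asymp\varrho$ and a part supported where $t\le\frac12|x|^{1/\alpha}$. For the first part, take $u=-\mathcal L^{-1}f$. Then $m^{-2}u_t\in S^{\nu+\gamma}$.

For the second part, put $m_*=m(x,0)$ and
$$u=-\int_0^\infty e^{-\sigma\mathcal L}\Gamma(\sigma)\,d\sigma,\qquad \Gamma(\sigma)=f\big(x,\,t+\sigma/m_*^2\big).$$
Then $m_*^{-2}u_t=\mathcal Lu+f$. Both $t$ and $\sigma/m_*^2$ are at most the shifted time $t+\sigma/m_*^2$. Hence $\Gamma$ is $O(\varrho^\nu)$ in $X$, and remains so after any number of the derivatives $t\partial_t$, $\ell\nabla$ and $\sigma\partial_\sigma$.

The part of the integral with the factor $\chi(\sigma)$ is therefore in $S^\nu$. In the other part, integrate by parts $n$ times. The integrand becomes
$$e^{-\sigma\mathcal L}\mathcal L^{-n}\partial_\sigma^n[(1-\chi)\Gamma].$$
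For large $n$, the decay $\sigma^{-n}$ beats the polynomial growth of the group. Thus $u\in S_1^\nu$. On the support of $u$ we have $m^{-2}-m_*^{-2}\in tS^\gamma$, so replacing $m_*$ by $m$ leaves an error in $S^{\nu+\gamma}$. ∎

We now seek an approximate solution
$$\psi_a=e^{i(\theta_0+\vartheta)}\,m\,b(x,t,mz).$$
Put $U=R|\psi_a|^2+V+W$ and $\tilde\nabla=\nabla+(\nabla\log m)\Lambda$. Derivatives of $b$ are taken at fixed $Z$. By (3),
$$i\partial_t\psi_a+\Delta\psi_a+2|\psi_a|^2\psi_a-U\psi_a=m^3e^{i(\theta_0+\vartheta)}E,$$
where
$$\begin{aligned}E={}&b_{ZZ}-b+2|b|^2b\\&+im^{-2}\big[Db+(\nabla^2\theta_0)(b-2\Lambda b)+2\nabla\vartheta\cdot\tilde\nabla b+(\nabla^2\vartheta)b\big]\\&+m^{-2}\big[\tilde\nabla^2b-(D\vartheta+|\nabla\vartheta|^2+U)b\big].\end{aligned}\tag{8}$$
Let $\mathsf n=\int|b|^2dZ$ and $\mathsf j=\operatorname{Im}\int\bar b\,\tilde\nabla b\,dZ$. The error in the continuity equation is
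$$\mu:=\operatorname{Im}\int\bar bE\,dZ=m^{-2}\Big\{\tfrac12D\mathsf n+m^{-1}\nabla\cdot\big[m(\mathsf n\nabla\vartheta+\mathsf j)\big]\Big\}.\tag{9}$$

A *state of order $\nu$* is a triple $(b,\vartheta,W)$ with the following properties:

- $b\in Q+S_1^{\gamma-\kappa}$ is supported in $\mathcal K$;
- $\vartheta(x,t)\in S_*^{-\kappa}$ is real, and $W\in\mathcal P$;
- $E\in S^\nu$ and $\mu\in S^{\nu+\gamma}$.

By Lemma 2, $U\in\mathcal U^{-1}$ for every state. By (8) and (9), the triple $b=\chi(\varrho)\chi(|z|/\ell)Q$, $\vartheta=0$, $W=0$ is a state of order $\gamma$.

**Lemma 5.** *A state of order $\nu\ge\gamma$ can be corrected to a state of order $\nu+\gamma/2$. The increments of $b,\vartheta,U,W$ lie in $S_1^{\nu-2\kappa}$, $S_*^{\nu-\gamma-2\kappa}$, $\mathcal U^{\nu-1-2\kappa}$ and $\mathcal P$, respectively. Any finite set of their seminorms can be made arbitrarily small, and they can be supported in an arbitrarily short interval $t\le\delta$.*

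*Proof.* Decompose the real and imaginary parts of $E$ as
$$\operatorname{Re}E=f_1+aQ,\qquad \operatorname{Im}E=f_2+a'\Lambda Q,$$
with $\langle f_1,\Lambda Q\rangle=\langle f_2,Q\rangle=0$. Since
$$a'=\mu-\operatorname{Im}\int(\bar b-Q)E\,dZ,$$
we have $a'\in S^{\nu+\gamma-\kappa}$.

Take $(\eta,\phi)$ from Lemma 3 with data $(a,\mu)$. Take $u$ from Lemma 4 with $f=(-f_2,f_1)$. Set
$$\delta b=\eta\Lambda Q+u_1+iu_2\in S_1^{\nu-\kappa}.$$
The orthogonality conditions give
$$\int|b+\delta b|^2dZ-\mathsf n-2\eta=2\operatorname{Re}\int(\bar b-Q)\delta b\,dZ+\int|\delta b|^2dZ\in S_1^{\nu+\gamma-2\kappa}.$$
For small $\varrho$, multiply $b+\delta b$ by a real factor in $1+S_1^{\nu+\gamma-2\kappa}$, chosen so that its squared $L^2_Z$ norm is exactly $\mathsf n+2\eta$.

Cut off the resulting increment of $b$ by $\chi(\varrho/\delta)\chi(|z|/\ell)$, and call the new profile $b'$. Put $\vartheta'=\vartheta+\chi(\varrho/\delta)\phi$. Apply Lemma 2 to $h=|b'|^2-|b|^2$, with an admissible order in $(\nu-2\kappa,\nu-\kappa)$, and put $W'=W-P$. Then $U'-U\in\mathcal U^{\nu-1-2\kappa}$. The smallness and support assertions follow by letting $\delta\to0$.

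It remains to estimate the new errors. We work modulo $S^\infty$, so the cutoffs can be ignored. The principal increment in (8) is
$$(2\eta-m^{-2}D\phi)Q-(L_+u_1+m^{-2}\partial_tu_2)+i(m^{-2}\partial_tu_1-L_-u_2).$$
It cancels $E$ up to $ia'\Lambda Q$ and the error in Lemma 4. Both have order at least $\nu+\gamma-\kappa$. The other increments fall into three groups.

1. Terms of order at least $\nu+\gamma-\kappa$. These are $m^{-2}$ times one of $\eta_t\Lambda Q$, $U\delta b$, $\nabla\theta_0\cdot\nabla\delta b$, $(\nabla^2\theta_0)(1-2\Lambda)\delta b$, $\nabla\phi\cdot\tilde\nabla b'$, $(\nabla^2\phi)b'$, $\nabla\vartheta\cdot\tilde\nabla\delta b$, $(\nabla^2\vartheta)\delta b$, $|\nabla\vartheta|^2\delta b$ and $\tilde\nabla^2\delta b$.
2. Terms of order at least $\nu+\gamma-2\kappa$. These are the cubic terms containing $\delta b$ together with $b-Q$ or a second $\delta b$. They also include $m^{-2}$ times one of $(D\phi)(b'-Q)$, $(D\vartheta)\delta b$, $(2\nabla\vartheta+\nabla\phi)\cdot\nabla\phi\,b'$ and $(U'-U)b'$.
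3. Terms produced by the normalizing factor. These have order at least $\nu+\gamma-2\kappa$, because $m^{-2}\partial_t$ maps $S_1^{\nu'}$ into $S^{\nu'}$.

Thus $E'\in S^{\nu+\gamma/2}$. Since $\mathsf n'=\mathsf n+2\eta$, equations (6) and (9) give
$$\mu'=m^{-3}\nabla\cdot\Big[m\big((\mathsf n'-2)\nabla\phi+2\eta\nabla\vartheta+\mathsf j'-\mathsf j\big)\Big].$$
This has order at least $\nu+2\gamma-2\kappa$, as required. ∎

*Proof of Theorem 2.* Iterate Lemma 5 and take the Borel sum. For each $t>0$, only finitely many increments are nonzero. By (8), the limiting error differs from the error of the state of order $\nu$ by an element of $S^{\nu-2\kappa}$. Hence the limiting error lies in $S^\infty$.

Multiply the sum of the polynomials by a fixed spatial cutoff that equals one on $\mathcal K$, and call the result $W_1$. We can arrange that the series converges uniformly in every $H^j$, with $\sup_t\|W_1\|_{H^J}\le\varepsilon/2$. Each dyadic polynomial in Lemma 2 is Lipschitz in $t$, since the densities lie in $S_1$ classes. So $W_1$ is continuous up to $t=0$ in every $H^j$.

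Now freeze the real potential $\Phi=G|\psi_a|^2+V+W_1$. We have
$$i\partial_t\psi_a+(\Delta-\Phi)\psi_a=F\in\mathcal F .$$
Here $\mathcal F$ consists of the functions, for $0<t\le1$, that are supported in a fixed ball and satisfy $|(t\partial_t)^a\partial^\beta F|\lesssim\varrho^N$ for all $a,\beta,N$.

By the remark after Lemma 2, $\Delta-\Phi$ preserves $\mathcal F$. Since $\varrho(x,t')\lesssim\varrho(x,t)$ for $t'\le t$, integration from $t=0$ maps $t^j\mathcal F$ into $t^{j+1}\mathcal F$. Define
$$w_1=i\int_0^tF\,dt',\qquad w_{j+1}=i\int_0^t(\Delta-\Phi)w_j\,dt' .$$
The Borel sum $w=\sum_j\chi(t/\delta_j)w_j$ lies in $t\mathcal F$. The function $\psi_a+w$ solves the frozen linear equation with an error $F'\in\bigcap_jt^j\mathcal F$.

To remove $F'$, solve $iw'_t+(\Delta-\Phi)w'=-F'$ with zero data at times $t_n\to0$. Let
$$\|f\|_{(j)}=\sum_{|a|+|\beta|\le j}\|r^a\partial^\beta f\|_2 .$$
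The potential is real, and each spatial derivative of $\Phi-V$ is $O(t^{-C})$ uniformly in $r$. Therefore
$$\frac d{dt}\|w'\|_{(j)}\lesssim\|F'\|_{(j)}+\|w'\|_{(j)}+t^{-C_j}\|w'\|_{(j-1)},$$
where the last term is absent for $j=0$. Induction on $j$ shows that these solutions converge to a limit with $\|w'\|_{(j)}=O(t^N)$ for all $j$ and $N$.

Set $e=w+w'$, $\psi=\psi_a+e$, and
$$W=W_1+G\big(|\psi_a|^2-|\psi|^2\big).$$
Then $\psi$ solves (1) exactly. On bounded sets, the spatial derivatives of $e$ are $O(t\varrho^N)$ for every $N$. Those of $\psi_a$ are $O(\varrho^{-C})$. Hence $\|W-W_1\|_{H^j}=O(t)$ for every $j$, and property 1 holds for small $T$.

We have $|b-Q|\lesssim\varrho^{3\gamma/4}$ and $t^pm^2=M^2=(t/\varrho)^p\le1$. This gives $\mathrm{Err}\lesssim t^{3\gamma/4}$. The derivative $\partial_z\psi_a$ has leading term $e^{i(\theta_0+\vartheta)}m^2Q'$, and $|\partial\psi_a|\lesssim m^2\langle Z\rangle^{-2}$. Thus
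$$\|\partial\psi\|_2^2\asymp\int_{\varrho\le1/2}m^3dx\asymp t^{5\alpha-3}=t^{2-5p/2}.$$
Property 3 follows because $\psi_a$ is supported in $\mathcal K$. Reversing time completes the proof. ∎

The kinetic energy in Theorem 2 is not supplied by the perturbation. The Hamiltonian of the static trap changes at the rate $-2\int\partial W\cdot\operatorname{Im}(\bar\psi\,\partial\psi)=O(\tau^{1-5p/4})$. This is integrable, so that Hamiltonian stays bounded.

To prove Theorem 3, we replace $W$ by the mean field of fast beams. The idea of steering low modes through high ones comes from control theory [16]. The analytic setting is geometric optics in the Wiener algebra [17].

*Proof of Theorem 3.* First let $V=0$. Take $\psi$ and $W$ from Theorem 2, and let $I=[T-\tau_0,T-\tau_0/K]$.

Let $\mathbb A$ be the algebra of functions with integrable Fourier transform. Its norm dominates the supremum norm. It is invariant under modulations, linear changes of variables and $e^{it\Delta}$, and $G$ is bounded on it. Gronwall's inequality gives the following stability principle. If a bounded family in $C(I;\mathbb A)$ satisfies Duhamel's formula up to $o(1)$, then the exact solutions with the same initial data exist on $I$ and are $o(1)$-close to it. This allows potentials that are uniformly bounded multipliers on $\mathbb A$.

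Put $w_0=\sup_{[0,T]}\|W\|_{\mathbb A}$. At each time, $W$ is a superposition of functions $\cos(\xi\cdot r+\varphi)$ with nonnegative weights of total mass at most $w_0$. On short time intervals, approximate this superposition by a Riemann sum. Apply its terms one after another, for durations proportional to their weights. This produces a finite sum
$$\tilde W=\sum_jc_j(t)^2\cos(\xi_j\cdot r+\varphi_j),\qquad c_j^2\le2w_0,$$
where the $c_j$ are smooth and have disjoint compact supports in $I$. The Duhamel integral of $(\tilde W-W)\psi$ can be made arbitrarily small in $C(I;\mathbb A)$.

Let $e_j$ be a unit vector orthogonal to $\xi_j$ in the plane spanned by $\xi_j$ and $d$. Then
$$G(\xi_j)+G(e_j)=2g_1+g_2=:g_*\neq0 .$$
After a small change of the $\xi_j$, the $e_j$ are pairwise nonparallel. Let $r_j^\perp$ be the component of $r$ orthogonal to $e_j$, and set
$$h_j=\sqrt{2/|g_*|}\;\chi(|r_j^\perp|/L)\cos\tfrac12(\xi_j\cdot r+\varphi_j),$$
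adding $\pi$ to $\varphi_j$ if $g_*<0$. Define
$$W_L=\sum_jc_j^2\,\big(G+G(e_j)\big)|h_j|^2 .$$
As $L\to\infty$, $W_L$ converges strongly, as a bounded multiplier on $\mathbb A$, to $\tilde W$ plus a real function of $t$. That function only changes the overall phase. By stability, we can fix $\tilde W$ and $L$ so that the solution $\psi_L$ with potential $W_L$ satisfies $\big||\psi_L|-|\psi|\big|\le1$ on $I$.

For each $s\in I$, let $A_j(r_j^\perp,s,t)$ solve (1), without potentials, in the two variables $r_j^\perp$. Prescribe the data $c_j(s)h_j$ at $t=s$. For small $\tau_0$, it exists on $I$ with planar Wiener norm $O(\sqrt{w_0})$. It is smooth in $s$ and vanishes for $s\notin\operatorname{supp}c_j$. Define the beams
$$B_j=e^{i(ke_j\cdot r-k^2t)}A_j\Big(r_j^\perp,\ t-\frac{e_j\cdot r}{2k},\ t\Big).$$
Their norms in $\mathbb A$ do not depend on $k$. By Galilean invariance and dominated convergence, each beam solves (1), without potentials, up to $o(1)$ as $k\to\infty$. Its envelope, multiplied by a fixed $f\in\mathbb A$, converges to $c_j(t)h_jf$.

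Insert $\psi_L+\sum_jB_j$ into the cubic term. The mixed terms are of three kinds.

1. The resonant terms $(G|B_j|^2)\psi_L+\big(G(\psi_L\bar B_j)\big)B_j$. Their sum over $j$ converges to $W_L\psi_L$.
2. The other terms containing $\psi_L$ and a single beam. Up to $o(1)$, each equals $e^{in(ke_j\cdot r-k^2t)}f(t)$, with $n\in\{-1,1,2\}$ and a fixed $f\in C(I;\mathbb A)$. In Duhamel's formula it oscillates with frequency $(n^2-n)k^2+2nk\,e_j\cdot\xi+|\xi|^2$, which diverges for almost every $\xi$. Its integral tends to zero by the Riemann-Lebesgue lemma and dominated convergence.
3. Terms containing two different beams. At time $t$, the $j$th beam is concentrated near the segment $2k(t-\operatorname{supp}c_j)e_j$. These segments are at mutual distance $\gtrsim k$. Approximating $A_j$ and $G|A_j|^2$ by functions of compact support in $r_j^\perp$ shows that $B_i\bar B_j$ and $(G|B_i|^2)B_j$ tend to zero in $\mathbb A$. The remaining terms of this kind contain $\psi_L$, and tend to zero because $c_ic_j=0$.

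By stability, (1) with $V=W=0$ has an exact solution within $o(1)$ of $\psi_L+\sum_jB_j$. Its data may be taken Schwartz, by density. It remains Schwartz on $I$ because it is bounded. The beams are separated, so its modulus differs from $|\psi|$ by at most $C(1+\sqrt{w_0})$. This constant does not depend on $\tau_0$, so the difference is negligible compared with $\tau^{-p/2}$. Hence $\mathrm{Err}\le\varepsilon/2$ on $I$ for small $\tau_0$.

Finally, a change of units replaces a harmonic trap $V$ by $\lambda^{-4}V$. On the compact interval $I$, the solution depends continuously on this small potential in the norm $\|\cdot\|_{(2)}$, which controls the supremum norm. Taking $\lambda$ large proves the theorem for every $V$. ∎

We can now compare (2) with collapse in the isotropic cubic Schrödinger equation. The self-similar solution constructed in [18] has $p=1$ and a single length scale. The closest rigorous precedent for a collapsing soliton sheet is the contracting sphere of Holmer, Perelman and Roudenko [19] and of Merle, Raphaël and Szeftel [20]. Its thickness $\tau^{2/3}$ and radius $\tau^{1/3}$ match the missing endpoint of (2). Those constructions need no perturbing potential, but they rely on spherical symmetry, which the dipolar interaction breaks.

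A continuum of collapse rates was predicted by Zakharov and Kuznetsov for isotropic quasi-classical collapse [12]. Absorbing the error of an approximate singular solution into a regular external term is a known strategy for fluid equations [21]. Here that term is a real potential, so the number of atoms is conserved.

In conclusion, a dipolar condensate in a weakly and smoothly perturbed harmonic trap can collapse as a pancake of unbounded aspect ratio, at every rate $\tau^{-p}$ with $1<p<4/3$. No exponent below $1$ is possible, with or without the perturbation. In a static trap, the same pancake law holds for exact solutions over arbitrarily many decades. Whether it can persist there up to the collapse time remains open.

---

[1] C. Sulem and P.-L. Sulem, *The Nonlinear Schrödinger Equation* (Springer, 1999); G. Fibich, *The Nonlinear Schrödinger Equation* (Springer, 2015).

[2] T. Lahaye *et al.*, Phys. Rev. Lett. **101**, 080401 (2008).

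[3] J. R. Taylor and B. Ilan, *Candlestick modes and anisotropic collapse of dipolar Bose-Einstein condensates*, arXiv preprint (May 2018).

[4] P. M. Lushnikov, Phys. Rev. A **66**, 051601 (2002).

[5] R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008).

[6] J. Bellazzini and L. Jeanjean, arXiv:1410.4767.

[7] J. Bellazzini and L. Forcella, arXiv:2005.02894; V. D. Dinh, L. Forcella, and H. Hajaiej, arXiv:2009.05933.

[8] C. Ticknor *et al.*, arXiv:0809.4294.

[9] V. E. Zakharov and A. M. Rubenchik, Sov. Phys. JETP **38**, 494 (1974).

[10] J. T. Beale, T. Kato, and A. Majda, Commun. Math. Phys. **94**, 61 (1984).

[11] B. A. Trubnikov and S. K. Zhdanov, Phys. Rep. **155**, 137 (1987).

[12] V. E. Zakharov and E. A. Kuznetsov, Sov. Phys. JETP **64**, 773 (1986).

[13] G. Cao-Labora, J. Gómez-Serrano, J. Shi, and G. Staffilani, arXiv:2503.16813.

[14] V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967); V. A. Kozlov, V. G. Maz'ya, and J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities* (AMS, 1997), Chap. 5.

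[15] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[16] A. A. Agrachev and A. V. Sarychev, J. Math. Fluid Mech. **7**, 108 (2005).

[17] R. Carles, E. Dumas, and C. Sparber, J. Eur. Math. Soc. **14**, 1885 (2012).

[18] R. Donninger and B. Schörkhuber, *Self-similar blowup for the cubic Schrödinger equation*, arXiv preprint (2024).

[19] J. Holmer, G. Perelman, and S. Roudenko, Trans. Amer. Math. Soc. **367**, 3847 (2015).

[20] F. Merle, P. Raphaël, and J. Szeftel, Duke Math. J. **163**, 369 (2014).

[21] D. Córdoba and L. Martínez-Zoroa, arXiv:2309.08495.
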